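\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\title{A Positive Formula for the Logarithm of the Severi Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SW}{\mathcal{W}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\begin{abstract}
The coefficients $Q^{d,\delta}$ of the logarithm of the generating series for plane Severi degrees are quadratic in $d$ when $\delta\le 2d-2$. We prove that $(-1)^{\delta-1}Q^{d,\delta}$ is strictly positive throughout this range. We also express it as a sum over labelled trees plus an explicit constant, with every term nonnegative once $d\ge 2\delta+3$; Block, Colley and Kennedy had asked for such a formula. The tree formula extends to all smooth projective surfaces. The sign rule extends to $\delta$-very ample line bundles, subject to an extra condition for finitely many $\delta$ on surfaces of general type.
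\end{abstract}

\maketitle

\section{Introduction} \label{intro}

How many complex plane curves of degree $d$, irreducible or not, have $\delta$ nodes and contain $d(d+3)/2-\delta$ given general points? The answer is the Severi degree $N^{d,\delta}$, which for fixed $\delta$ and large $d$ is a polynomial of degree $2\delta$ in $d$ \cite{FM}. Much of its structure appears only after taking a formal logarithm:
\[
\log\sum_{\delta\ge0}N^{d,\delta}x^\delta=\sum_{\delta\ge1}Q^{d,\delta}x^\delta .
\]
Block, Colley and Kennedy \cite{BCK}, and independently Liu \cite{Liu}, used long-edge graphs to prove that $Q^{d,\delta}$ is quadratic in $d$ for large $d$. By the theorem of Kleiman and Shende \cite{KS}, the quadratic formula is valid whenever $\delta\le 2d-2$. In that range
\begin{align*}
Q^{d,1}&=3(d-1)^2,\\
Q^{d,2}&=-\tfrac32(d-1)(14d-25),\\
Q^{d,3}&=230d^2-788d+633 .
\end{align*}

Quadraticity is also a consequence of the G\"ottsche--Yau--Zaslow formula, conjectured in \cite{G} and proved by Tzeng \cite{Tz}; see \cite{BD} for a recent account. To state it, let $\sigma(n)$ be the sum of the divisors of $n$, and put
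\begin{equation} \label{vars}
x=\sum_{n\ge1}n\sigma(n)q^n,\qquad t=-x,\qquad p=-q,\qquad z=\frac pt,\qquad \phi=\prod_{n\ge1}(1-q^n).
\end{equation}
We regard all of these as power series in $t$. Thus $p=t+6t^2+60t^3+748t^4+\cdots$, and we write $p'=dp/dt$. Let $L$ be a line bundle on a smooth projective surface $S$ with canonical class $K$. The formula says that there are universal series $B_1$, $B_2$ such that the numbers defined by
\begin{equation} \label{GYZ}
\sum_{\delta\ge0}N_\delta(S,L)\,x^\delta=z^{-\chi(L)}\,B_1^{K^2}\,B_2^{LK}\,\bigl(p'/\phi^{24}\bigr)^{\chi(\SO_S)/2}
\end{equation}
count the $\delta$-nodal curves in a general $\delta$-dimensional subsystem of $|L|$, for $L$ sufficiently ample. By \cite{KST} it is enough that $L$ be $\delta$-very ample, that is, that $H^0(L)\to H^0(L|_Z)$ be onto for each subscheme $Z$ of length $\delta+1$. Let $Q_\delta(S,L)$ be the coefficient of $x^\delta$ in the logarithm of (\ref{GYZ}). Then \cite{KS} gives
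\begin{equation} \label{threshold}
Q^{d,\delta}=Q_\delta(\PP^2,\SO(d))\qquad\text{for }\delta\le2d-2 .
\end{equation}

Kleiman and Piene \cite{KP} computed $Q_\delta(S,L)$ for $\delta\le8$. Qviller tabulated further values for the plane \cite{Qv1} and interpreted these numbers by excess intersection theory \cite{Qv2}. Liu and Osserman \cite{LO} wrote $B_1$ and $B_2$ in terms of long-edge graphs, and G\"ottsche and Kikwai \cite{GK} carried the method over to refined Severi degrees. The graph formulas all rest on inclusion--exclusion, and the introduction of \cite{BCK} asks for an inherently positive one. As far as we know, even the sign of $Q^{d,\delta}$ in the range (\ref{threshold}) has not been determined.

\medskip
Our aim is to strengthen quadraticity to a positivity statement. We define certain labelled trees $W$, called \emph{wheels}. Each has a cogenus $\delta(W)$, a depth $h(W)$ and a number of symmetries $\alpha(W)$. Theorem \ref{plane} states that for $\delta\le2d-2$
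\[
(-1)^{\delta-1}Q^{d,\delta}=\gamma_\delta+\sum_{\delta(W)=\delta}\frac1{\alpha(W)}\left[\binom{d+2-3h(W)}2-\frac{\delta+1}2\right],
\]
where $\gamma_\delta\ge0$ is an explicit constant. Every bracket is quadratic in $d$, and is positive when $d\ge2\delta+3$. For smaller $d$ some brackets may be negative, but Theorem \ref{sign} shows that
\[
(-1)^{\delta-1}Q^{d,\delta}>0\qquad\text{for all }1\le\delta\le2d-2 .
\]

Section \ref{trees} introduces the trees. In Section \ref{lin} we show that they give the coefficients in the linearity theorems of \cite{BCK} and \cite{Liu}, summed over all graphs. Section \ref{formula} proves the tree formula on an arbitrary surface, where a wheel contributes $\chi(L+h(W)K)$. Section \ref{signs} determines the sign for the plane, and Section \ref{surfaces} treats $\delta$-very ample line bundles on other surfaces. We use (\ref{GYZ}) throughout, so this is not a new proof of quadraticity itself.

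Two cases remain open. We do not know whether the signs of the actual numbers $Q^{d,\delta}$ keep alternating when $\delta>2d-2$. And on surfaces of general type, Theorem \ref{general} needs a lower bound on $L^2$ for finitely many values of $\delta$, which we have not been able to remove.

\section{Long-edge Trees} \label{trees}

An edge of length $l$ and weight $w$ in a long-edge graph has cogenus $lw-1$ and multiplicity $w^2$. In our trees such an edge becomes a branch with $lw-1$ descendants. Edges of odd cogenus will be permitted branches, and those of even cogenus will be traded for forbidden patterns. The idea that a tree series is inverted, up to signs, by forbidding patterns is due to Parker and Loday; see \cite{Lo} and \cite{BS}.

\begin{defn} \label{treedef}
A \emph{long-edge tree}, or simply a \emph{tree}, of level $i\in\mathbb Z$ is a finite object defined recursively. It consists of a root vertex of level $i$ and a possibly empty sequence of \emph{branches}, in which no down branch is immediately followed by an up branch. There are four kinds of branches.
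\begin{enumerate}
\item An \emph{up branch} carries one tree of level $i+1$, which does not begin with an up branch.
\item A \emph{down branch} carries one tree of level $i-1$, which does not end with a down branch.
\item A \emph{stub} has a color $c\in\{0,1,2,3\}$ and carries one tree of level $i$. If $c\ge1$, this tree does not begin with a stub of color at most $c$.
\item A \emph{block} has a weight $w\ge2$, one of $w^2$ colors, and a span $[j,k]$ with $j\le i\le k$ and $j<k$. For each level in $[j,k]$ it carries an ordered list of $w$ trees, except that it carries only $w-1$ trees of level $i$. If $w$ is odd, the first tree of level $k$ must have no upper $w$-cap, and one of the following must hold:
\begin{enumerate}
\item $j=i$ and $k-i$ is odd;
\item $i-j$ is odd, $k-i$ is even, and the first tree of level $j$ has no lower $w$-cap.
\end{enumerate}
\end{enumerate}
Here a tree has an \emph{upper $w$-cap} if it begins with an up branch whose tree begins with $w-1$ stubs of color $0$. It has a \emph{lower $w$-cap} if it ends with a down branch whose tree ends with $w-1$ stubs of color $0$.
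\end{defn}

The \emph{cogenus} $\delta(T)$ of a tree is its number of vertices other than the root. A vertex is \emph{thick} if it has a stub or block among its branches, or is the root of a tree carried by a stub or block. A tree \emph{fits} in $[0,a]$ if all its levels lie in $[0,a]$ and no thick vertex has level $0$ or $a$.

\begin{example}
At each level there are six trees of cogenus $1$. They correspond to the two distributions of the cyclops of \cite{BCK} and to the multiplicity $4$ of the stub. In cogenus $2$ there are $36-1$ trees with two branches at the root and $36-2-9$ trees with one, for a total of $60$.
\end{example}

Fix $a\ge1$. For $0\le i\le a$ let $z_i=\sum t^{\delta(T)}$, summed over the trees of level $i$ that fit in $[0,a]$. Also define
\begin{equation} \label{gi}
G_i(q_0,\dots,q_a)=\sum w^2(q_jq_{j+1}\cdots q_k)^w ,
\end{equation}
summed over $0\le j\le i\le k\le a$ and $w\ge1$, with $w=1$ if $j=0$ or $k=a$.

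\begin{prop} \label{solve}
The series $q_i=xz_i$ satisfy $G_0=G_1=\dots=G_a=x$. The series counting all trees of level $0$ is the series $z$ of \textup{(\ref{vars})}.
\end{prop}

\begin{proof}
Put $p_i=tz_i=-q_i$, and $p_i=0$ for $i\notin[0,a]$. Put $\bar p_i=p_i$ for $0<i<a$, and $\bar p_i=0$ otherwise. Let $r_i$, $l_i$, $v_i$, $b_i$ count the up branches, down branches, stubs and blocks that can occur at level $i$ in a tree that fits, with a factor $t$ for each vertex carried. An up branch may be placed in front of any sequence, so the sequences that begin with one are counted by $r_iz_i$. Hence $z_i=1+(r_i+l_i+v_i+b_i)z_i-l_ir_iz_i$, or
\begin{equation} \label{zi}
1/z_i=(1-l_i)(1-r_i)-v_i-b_i .
\end{equation}
We must show that the right side equals $G_i/q_i$.

By rule (1) we have $r_i=p_{i+1}(1-r_{i+1})$, so $1-r_i=\sum_{k\ge i}q_{i+1}\cdots q_k$. A down branch may be appended to any sequence, so likewise $1-l_i=\sum_{j\le i}q_j\cdots q_{i-1}$. Thus $(1-l_i)(1-r_i)$ is the part of $G_i/q_i$ with $w=1$. If $i$ is $0$ or $a$, then $v_i=b_i=0$ and we are done. Assume that $0<i<a$.

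Let $1-y_c$ count the stubs of color at most $c$. Then $y_0=1-p_i$, and rule (3) gives $y_{c-1}-y_c=p_iy_c$ for $c\ge1$. Therefore
\[
1-v_i=y_3=\frac{1-p_i}{(1+p_i)^3}=\sum_{w\ge1}w^2q_i^{w-1},
\]
and $-v_i$ is the part of $G_i/q_i$ with $w\ge2$ and $j=k$.

Finally fix $w\ge2$, and put
\[
R_+=\sum_{k\ge i}(-1)^{w(k-i)}(\bar p_{i+1}\cdots\bar p_k)^w,\qquad
R_-=\sum_{j\le i}(-1)^{w(i-j)}(\bar p_j\cdots\bar p_{i-1})^w .
\]
The terms of $G_i/q_i$ of weight $w$ with $j<k$ add up to $w^2(-p_i)^{w-1}(R_+R_--1)$. For even $w$ this is minus the series of blocks of weight $w$. For odd $w$, grouping consecutive terms in pairs gives
\begin{align*}
R_+&=\sum_{k-i\text{ even}}(\bar p_{i+1}\cdots\bar p_k)^w(1-\bar p_{k+1}^{\,w}),\\
1-R_+&=\sum_{k-i\text{ odd}}(\bar p_{i+1}\cdots\bar p_k)^w(1-\bar p_{k+1}^{\,w}),
\end{align*}
and similarly for $R_-$. A stub of color $0$ may carry any tree and may stand next to any branch. Hence the trees of level $k$ that fit and have no upper $w$-cap are counted by $p_k(1-\bar p_{k+1}^{\,w})$, and symmetrically for lower caps. The blocks of kinds (a) and (b) are therefore counted by $w^2p_i^{w-1}(1-R_+)$ and $w^2p_i^{w-1}R_+(1-R_-)$. Their sum is $w^2p_i^{w-1}(1-R_+R_-)$, as required.

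Without any restriction on levels the same argument applies, with all $q_i$ equal to a single series $q$. It gives $x=\sum_{l,w\ge1}lw^2q^{lw}$, which is (\ref{vars}).
\end{proof}

\begin{defn}
A \emph{wheel} $W$ consists of a root of level $0$ and a nonempty sequence of branches, taken up to cyclic rotation, in which no down branch is followed cyclically by an up branch. We write $\alpha(W)$ for the number of rotations that fix the sequence. Cogenus and thick vertices are defined as for trees. The \emph{depth} $h(W)$ is the least integer $h$ such that all vertices have level at least $-h$ and all thick vertices have level greater than $-h$. The \emph{height} $h^*(W)$ is defined symmetrically, using upper bounds on the levels.
\end{defn}

For a function $f$ on wheels we put
\[
\SW(f)=\sum_W\frac{f(W)}{\alpha(W)}\,t^{\delta(W)} .
\]

\begin{lem} \label{wheels}
We have $\log z=\SW(1)$ and
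\[
\log z_i=\sum_{h(W)\le i\le a-h^*(W)}\frac{t^{\delta(W)}}{\alpha(W)} .
\]
Moreover $h(W)$ and $h^*(W)$ are at most $\delta(W)/2+1$.
\end{lem}

\begin{proof}
The condition on $W$ says that it fits in $[0,a]$ after all its levels are raised by $i$. Sort the branches into down branches, up branches and the rest. The sum is then $\sum_{n\ge1}\tr(M^n)/n=-\log\det(I-M)$, where
\[
M=\begin{pmatrix}l_i&0&v_i+b_i\\ l_i&r_i&v_i+b_i\\ l_i&r_i&v_i+b_i\end{pmatrix}.
\]
By (\ref{zi}), $\det(I-M)=1/z_i$. The same argument applies to $z$.

For the bound on $h$, it suffices to find two vertices at each level $\ell$ with $-h<\ell<0$. This is clear if the level contains a thick vertex. Otherwise no block spans $\ell$, and some vertex lies below $\ell$. The path to that vertex enters and leaves level $\ell$ by down branches. If there were only one vertex of level $\ell$, it would be carried by a down branch, and its own branches would be up and down branches with at least one of the latter. It would then end with a down branch, contrary to rule (2). The argument for $h^*$ is symmetric.
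\end{proof}

\begin{example} \label{small}
Of the six wheels of cogenus $1$, the up branch has depth $0$ and the other five have depth $1$. In cogenus $2$, the sums of $1/\alpha(W)$ over the wheels of depths $0$, $1$, $2$ are $11/2$, $65/2$, $4$. The four wheels of depth $2$ consist of a down branch whose tree has a single stub.
\end{example}

\section{Linearity} \label{lin}

We recall the count of long-edge graphs with arbitrary widths $\beta=(\beta_0,\dots,\beta_a)$, following \cite[Section 2]{LO}. A \emph{long-edge graph} on the vertices $0,\dots,a+1$ is a loopless multigraph with positive integer edge weights and no \emph{short} edges, these being the edges of length $1$ and weight $1$. Call it \emph{allowable} if its edges at $0$ and $a+1$ have weight $1$ and the total weight over each interval $[i,i+1]$ is at most $\beta_i$. In that case we add short edges until this weight is exactly $\beta_i$. An \emph{ordering} is a linear order on all vertices and edges that extends the order of the vertices and puts each edge between its endpoints. Orderings are taken up to permutations of edges with the same endpoints and weight. Put
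\[
Z_\beta=\sum\ \prod_e w(e)^2\,x^{l(e)w(e)-1},
\]
summed over all allowable graphs and their orderings, where $l(e)$ and $w(e)$ are the length and weight of the edge $e$.

Let $J$ be the matrix with entries $J_{ij}=x^{-1}q_j\,\partial G_i/\partial q_j$, evaluated at $q_i=xz_i$. It depends on $a$ but not on $\beta$.

\begin{thm} \label{linearity}
If all $\beta_i\ge N$, then
\[
-\log Z_\beta\equiv\sum_{i=0}^a\beta_i\log z_i+\log\det J\pmod{t^{N+1}} .
\]
\end{thm}

\noindent
Linearity in $\beta$ is due to Liu \cite{Liu}. What we gain is that the coefficient of each $\beta_i$ is a positive sum over wheels.

\begin{proof}
A graph with an ordering is determined by $a+1$ words. The $i$th word lists the endpoints and weights of the edges placed between $i$ and $i+1$. If an edge of weight $w$ from $j$ to $k+1$ is recorded as $w^2(q_j\cdots q_k)^w$, the possible letters of this word are the terms of $G_i$. If the words have lengths $\beta_i-n_i$, the exponent of $x$ is $|n|=\sum n_i$. Writing $G_i=q_iH_i$, we get
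\[
Z_\beta=\sum_{0\le n\le\beta}x^{|n|}\,[\mathbf q^\beta]\prod_iG_i^{\beta_i-n_i}
=\sum_{0\le n\le\beta}x^{|n|}\,[\mathbf q^{n}]\prod_iH_i^{\beta_i-n_i}.
\]
Modulo $x^{N+1}$ the condition $n\le\beta$ may be dropped. Each $H_i$ has constant term $1$, and Good's multivariate Lagrange formula \cite{Good} states that for any power series $F$,
\[
\sum_{n\ge0}x^{|n|}\,[\mathbf q^{n}]\,F\prod_iH_i^{-n_i}=\frac{F}{\det\bigl(q_j\,\partial\log(q_iH_i)/\partial q_j\bigr)} .
\]
Here the right side is evaluated at the unique solution of $q_iH_i=x$ without constant terms. By Proposition \ref{solve} this solution is $q_i=xz_i$, so that $H_i=1/z_i$ and the determinant is $\det J$. Now take $F=\prod H_i^{\beta_i}$.
\end{proof}

\section{Wheels and a Positive Formula for $Q^{d,\delta}$} \label{formula}

Throughout, $\binom y2$ means $y(y-1)/2$ for any real $y$.

\begin{thm} \label{main}
For every smooth projective surface $S$ and line bundle $L$,
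\[
\sum_{\delta\ge1}(-1)^{\delta-1}Q_\delta(S,L)\,t^\delta=\SW\bigl(\chi(L+hK)\bigr)+c_2(S)\log\phi-\tfrac12\chi(\SO_S)\log p' .
\]
\end{thm}

\begin{proof}
The left side is minus the logarithm of (\ref{GYZ}). We have $\chi(L+hK)=\chi(L)+hLK+\binom h2K^2$ and $c_2=12\chi(\SO_S)-K^2$, so it suffices to show that
\begin{equation} \label{B}
\log B_2=-\SW(h),\qquad \log B_1=\log\phi-\SW\bigl(\tbinom h2\bigr).
\end{equation}
We work modulo $t^{N+1}$, and take any $m\ge2N+2$. Consider a square of side $2m$, and the pentagon obtained from it by cutting off a corner with legs of length $m$. They define $\PP^1\times\PP^1$ with $L=\SO(2m,2m)$, and its blowup at a point with $L-mE$. Both bundles are $m$th powers of very ample bundles, hence $m$-very ample. By (\ref{GYZ}), the series of Severi degrees of the pentagon, divided by that of the square, has logarithm
\begin{equation} \label{ratio}
\tbinom{m+1}2\log z+m\log B_2-\log B_1 .
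\end{equation}

We compute this ratio again by the floor diagram formula of Brugall\'e and Mikhalkin \cite{BM}, in the form given in \cite[Proposition 3.3]{AB} and \cite[Section 2]{LO}. With $a=2m$, it says that the series of the square is $Z_{(2m,\dots,2m)}$, and that of the pentagon is
\[
\sum_\epsilon x^{\inv(\epsilon)}Z_{\beta(\epsilon)},\qquad \beta_i(\epsilon)=m+\epsilon_1+\dots+\epsilon_i .
\]
Here $\epsilon$ runs over the sequences of $m$ ones and $m$ zeros, and $\inv(\epsilon)$ counts the pairs $i<j$ with $\epsilon_i<\epsilon_j$.

As in \cite{LO}, the sum over $\epsilon$ produces the partition function. The sequence $(1,\dots,1,0,\dots,0)$ has $\beta_i=\min(m+i,2m)$. A sequence with $\inv(\epsilon)=n\le N$ is obtained from it by $n$ adjacent swaps. Each swap lowers one $\beta_i$ by $1$, where $|i-m|<N$, and for these $i$ we have $z_i\equiv z$ by Lemma \ref{wheels}. The number of such sequences is the number of partitions of $n$. Since $xz=q$, Theorem \ref{linearity} shows that the ratio is $\phi^{-1}\prod_{i<m}z_i^{m-i}$. By Lemma \ref{wheels} its logarithm is
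\[
\SW\bigl(\tbinom{m-h+1}2\bigr)-\log\phi=\tbinom{m+1}2\log z-m\,\SW(h)+\SW\bigl(\tbinom h2\bigr)-\log\phi .
\]
This agrees with (\ref{ratio}) for all large $m$, which proves (\ref{B}).
\end{proof}

\begin{rem}
Each wheel is a repetition of a unique wheel with $\alpha=1$, and has the same depth. So the theorem can be written as an Euler product:
\[
\sum_{\delta\ge0}N_\delta(S,L)\,x^\delta=\frac{(p')^{\chi(\SO_S)/2}}{\phi^{c_2(S)}}\prod_{\alpha(W)=1}\bigl(1-t^{\delta(W)}\bigr)^{\chi(L+h(W)K)} .
\]
\end{rem}

\begin{example}
On the plane, $\chi(L+hK)=\binom{d+2-3h}2$, and $3\log\phi-\frac12\log p'=-3t-\frac{81}2t^2+\cdots$. Example \ref{small} gives
\begin{align*}
Q^{d,1}&=\tbinom{d+2}2+5\tbinom{d-1}2-3,\\
-Q^{d,2}&=\tfrac{11}2\tbinom{d+2}2+\tfrac{65}2\tbinom{d-1}2+4\tbinom{d-4}2-\tfrac{81}2,
\end{align*}
in agreement with the polynomials of Section \ref{intro}.
\end{example}

To absorb the negative term we need two lemmas. Write $F\succeq F_1$ if all coefficients of $F-F_1$, as a series in $t$, are nonnegative. Proposition \ref{solve} shows that $p\succeq0$. In bounding tails of series we use the inequality $\sigma(n)\le n^2/2$, valid for $n\ge3$.

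\begin{lem} \label{test}
Let $F=\sum_{n\ge1}f_np^n$. If $\sum_{n\le k}nf_n8^{-n}\ge0$ for every $k$, then $F\succeq0$.
\end{lem}

\begin{proof}
We first show that $y=p-4p^2$ satisfies $y\succeq0$. The relation $t=p-6p^2+12p^3-28p^4+\cdots$ can be rewritten as
\[
y=t+2y^2+4p^2y+12p^4+\sum_{n\ge5}(-1)^nn\sigma(n)p^n .
\]
Suppose that the coefficients of $y$ in degrees less than $N$ are nonnegative. Then so are the coefficients of $t^N$ in $y^2$ and in $p^{n-1}y=p^n-4p^{n+1}$ for $n\ge2$. Hence $[t^N]p^n\le4^{4-n}[t^N]p^4$ for $n\ge4$. The sum of $n\sigma(n)4^{4-n}$ over odd $n\ge5$ is less than $9$, so $[t^N]y\ge0$.

Now $dF/dt=(dy/dt)\cdot(1-8p)^{-1}\,dF/dp$, and the hypothesis says that $(1-8p)^{-1}\,dF/dp$ has nonnegative coefficients in $p$.
\end{proof}

\begin{lem} \label{sn}
Write $\log z=\sum_{n\ge1}s_np^n/n$. Then $s_1=6$, $s_2=12$, and $s_n\ge3^n$ for all $n$. Moreover $\log z\succeq6\log\phi\succeq0$.
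\end{lem}

\begin{proof}
We have
\[
1/z=1-6p+12p^2-28p^3+30p^4-72p^5+56p^6-120p^7+\cdots .
\]
At $p=1/2$ the first eight partial sums are $1$, $-2$, $1$, $-\frac52$, $-\frac58$, $-\frac{23}8$, $-2$, $-\frac{47}{16}$. The later positive terms add up to at most $\sum_{n\ge9,\ n\text{ odd}}n^32^{-n}<2.6$. So all the later partial sums are negative, and therefore so are all the later coefficients of
\[
\frac1{z(1-2p)}=1-4p+4p^2-20p^3-\cdots .
\]
Multiplying by $1+p$ gives $1-3p-C$, where $C$ is a series in $p$ with nonnegative coefficients, divisible by $p^3$. The assertions about $s_n$ follow from
\[
\log z=\log(1+p)-\log(1-2p)-\log(1-3p-C).
\]
Next, $\log\phi=\sum(-1)^{n-1}\sigma(n)p^n/n$. Since $\sum_{n\ge2}\sigma(n)8^{1-n}<1$, Lemma \ref{test} gives $\log\phi\succeq0$. Finally $s_n\ge6\sigma(n)$ for all odd $n$.
\end{proof}

Put $\kappa=\sum_{n\ge1}s_np^n$, so that $\kappa\succeq0$. Since $\log t=\log p-\log z$, we have
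\begin{equation} \label{kappa}
t\frac d{dt}=\frac1{1-\kappa}\,p\frac d{dp},\qquad
t\frac d{dt}\log z=\sum_{k\ge1}\kappa^k,\qquad
\log\frac{p'}z=\sum_{k\ge1}\frac{\kappa^k}k .
\end{equation}

\begin{thm} \label{plane}
Define $\gamma_\delta$ by $\sum\gamma_\delta t^\delta=3\log\phi+\sum_{k\ge2}\frac{k-1}{2k}\kappa^k$. Then $\gamma_\delta\ge0$, and for $1\le\delta\le2d-2$,
\[
(-1)^{\delta-1}Q^{d,\delta}=\gamma_\delta+\sum_{\delta(W)=\delta}\frac1{\alpha(W)}\left[\binom{d+2-3h(W)}2-\frac{\delta+1}2\right].
\]
If $d\ge2\delta+3$, every term of the sum is positive.
\end{thm}

\begin{proof}
By (\ref{kappa}), $\log p'=\SW(\delta+1)-\sum_{k\ge2}\frac{k-1}k\kappa^k$. Substitute this in Theorem \ref{main} and use (\ref{threshold}). Lemma \ref{sn} gives $\gamma_\delta\ge0$. If $d\ge2\delta+3$, then $d+2-3h\ge\delta/2+2$ by Lemma \ref{wheels}, and $\binom{\delta/2+2}2>(\delta+1)/2$.
\end{proof}

\section{The Sign of $Q^{d,\delta}$} \label{signs}

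To reach the whole range $\delta\le2d-2$, we show that a typical wheel is shallow. Let $\tau_\delta=[t^\delta]\log z>0$, and let $\langle\,\cdot\,\rangle$ denote the average over wheels of cogenus $\delta$, with weights $1/\alpha(W)$. Define
\[
g_\delta=\langle2h-1\rangle,\quad m_\delta=\bigl\langle\tbinom h2\bigr\rangle,\quad
e_\delta=\frac{[t^\delta]\log\phi}{\tau_\delta},\quad u_\delta=\frac{[t^\delta]\log(p'/z)}{\tau_\delta}.
\]
We usually omit the subscripts. By Lemma \ref{sn}, $0\le e\le1/6$. By Theorem \ref{main}, the number $X=(-1)^{\delta-1}Q_\delta(S,L)/\tau_\delta$ is
\begin{equation} \label{X}
\begin{split}
X&=\langle\chi(L+hK)\rangle+e\,c_2-\tfrac12(u+1)\chi(\SO_S)\\
&=\tfrac12L^2+\tfrac12g\,LK+mK^2+e\,c_2-\tfrac12(u-1)\chi(\SO_S).
\end{split}
\end{equation}

\begin{prop} \label{ubound}
We have $u\ge1$ and $u^2+\frac94u\le\frac92\delta$.
\end{prop}

\begin{proof}
Let $a_k=[t^\delta]\kappa^k/k\ge0$. By (\ref{kappa}), $\sum a_k=u\tau$ and $\sum ka_k=\delta\tau$. Also
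\[
t\frac d{dt}\Bigl(\frac{\kappa^k}k-\frac{\kappa^{k+1}}{k+1}\Bigr)=\kappa^{k-1}\,p\frac{d\kappa}{dp}\succeq0 ,
\]
so $a_1\ge a_2\ge\cdots$. Since $\kappa\succeq\log z$, we have $a_1\ge\tau$ and hence $u\ge1$.

We claim that $a_1\le\frac94\tau$. The function $1/z$ is positive for $0\le p\le1/8$, because the negative terms of its series add up to less than $0.81$ in absolute value. By Pringsheim's theorem, the radius of convergence of $\kappa$ in $p$ exceeds $1/8$. At $p=1/8$, the series $1/z$ and its first two derivatives under $p\,d/dp$ are $0.3881$, $-0.5198$ and $-0.4247$, to four places. This gives $\kappa=1.33\ldots$ and $p\,d\kappa/dp=2.88\ldots$, so that $\sum(\frac94-n)s_n8^{-n}>0$. The first two terms of this sum are positive and the rest are negative, so all its partial sums are positive. Lemma \ref{test} gives $\frac94\log z\succeq\kappa$, as claimed. Consequently
\[
(u\tau)^2=\sum_ka_k^2+2\sum_{j<k}a_ja_k\le\tfrac94\tau\sum_k(2k-1)a_k=\tfrac94\tau^2(2\delta-u). \qedhere
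\]
\end{proof}

\begin{prop} \label{gbound}
We have $g\le u/2+1/6$.
\end{prop}

\begin{proof}
We first find a formula for the mean depth. Work modulo $t^{N+1}$, and let $a$ and $b$ be large. The Severi series of $\SO(a,b)$ on $\PP^1\times\PP^1$ is $Z_{(b,\dots,b)}$, and here $\chi(L+hK)=(a+1-2h)(b+1-2h)$. Theorems \ref{linearity} and \ref{main} give two expressions for its logarithm, both linear in $b$. Comparing their constant terms, we get
\[
\log\det J\equiv-a\,\SW(2h-1)+(\text{a series independent of }a).
\]
On the other hand, $J\equiv I\pmod t$, and $J_{ij}$ is divisible by $t^{|i-j|}$. Outside a bounded number of rows at either end, $J$ agrees modulo $t^{N+1}$ with the Toeplitz matrix obtained by putting all $q_i=q$. The symbol of that matrix is
\begin{align*}
\Sigma(\zeta)&=\frac1x\sum_{w,l\ge1}w^3q^{wl}\,(1+\zeta+\dots+\zeta^{l-1})(1+\zeta^{-1}+\dots+\zeta^{1-l})\\
&=\frac1x\sum_{w\ge1}\frac{w^3q^w}{(1-q^w)^2}\sum_{k\in\mathbb Z}q^{w|k|}\zeta^k .
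\end{align*}
Write $\CT$ for the constant term in $\zeta$. For $n\le N$ it follows that $\tr(J-I)^n\equiv a\CT(\Sigma-1)^n+O(1)$ as $a\to\infty$. Expanding $\log\det J=\tr\log J$, as in Szeg\H o's limit theorem, we obtain
\begin{equation} \label{szego}
\SW(2h-1)=-\CT\log\Sigma .
\end{equation}

Put $Y(\zeta)=z^{-1}(1-q\zeta)(1-q\zeta^{-1})\Sigma(\zeta)$. Then (\ref{szego}) becomes $\SW(2h)=-\CT\log Y$. Multiplying out gives $Y=Y_0-\sum_{k\ge1}Y_k(\zeta^k+\zeta^{-k})$, where
\[
Y_0=\sum_{w\ge1}w^3q^{w-1}\frac{1+q^2-2q^{w+1}}{(1-q^w)^2},\qquad
Y_k=\sum_{w\ge2}w^3q^{wk}\frac{(1-q^{w-1})(1-q^{w+1})}{(1-q^w)^2}.
\]
We claim that
\begin{equation} \label{Ypos}
1-Y\text{ has nonnegative coefficients as a series in }t\text{ and }\zeta^{\pm1}.
\end{equation}

First, $1-Y_0=\sum f_np^n=10p-29p^2+90p^3-138p^4+\cdots$. Since $\sum_{wl=n}w^3l<2n^3$, we have $|f_n|\le4(n+1)^3$. The first four partial sums of $\sum nf_n8^{1-n}$ are $10$, $2.75$, $6.96\ldots$ and $5.89\ldots$, and the remaining terms have total absolute value less than $1.4$. So $1-Y_0\succeq0$ by Lemma \ref{test}.

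Next, the same lemma gives $p^n\succeq5p^{n+1}$ for $n\ge2$. The terms of $Y_k$ with even $w$ have nonnegative coefficients in $p$, and they include $8p^{2k}$. For odd $w$, the coefficients in $p$ of the fraction are dominated by those of $(1+p^{w-1})(1+p^{w+1})/(1-p^w)^2$, which is less than $1.1$ at $p=1/5$. So the term for odd $w$ is $\succeq-1.1\,w^35^{2-w}p^{2k}$. The sum of $w^35^{2-w}$ over odd $w\ge3$ is less than $6.6$, and therefore $Y_k\succeq0$. This proves (\ref{Ypos}).

It follows that $-\log Y$ has nonnegative coefficients, so its constant term is at most the mean of its values at $\zeta=1$ and $\zeta=-1$. We have
\begin{align*}
Y(1)&=(1-q)^2\sum_{n\ge1}n^2\sigma(n)q^{n-1}=(1-q)^2/p',\\
Y(-1)&=(1+q)^2\sum_{w\ge1,\ l\text{ odd}}w^3q^{wl-1}=(1+q)^2\psi^8,
\end{align*}
where $\psi=\prod(1-q^{2n})/(1-q^{2n-1})$. The last equality is Legendre's formula for sums of eight triangular numbers. Thus
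\[
\SW(2h)\preceq\tfrac12\log p'+F,\qquad F=-4\log\psi-\log(1-p^2)=4p+3p^2+\cdots .
\]
For $n\ge3$ we have $n\,[p^n]F\le4\sigma(n)+2\le\frac23\cdot3^n$. So $F\preceq\frac23\log z$ by Lemma \ref{sn}, and $g+1\le\frac12(u+1)+\frac23$.
\end{proof}

For small $\delta$ we use two sets of numerical values. Table \ref{KPtable} lists the linear forms of Kleiman and Piene \cite{KP}, which are also reproduced in \cite{Qv2}; their $a_\delta$ is our $\delta!\,Q_\delta$. The numbers $u_\delta$ depend only on the series (\ref{vars}). Indeed $n_\delta=\delta\tau_\delta$ equals $[p^\delta]z^\delta$ by Lagrange inversion, and (\ref{kappa}) gives $\delta n_\delta=\sum_{k=1}^\delta u_kn_kn_{\delta-k}$, where $n_0=1$. Rounded to two places,
\begin{equation} \label{uvalues}
(u_9,\dots,u_{14})=(4.13,\ 4.40,\ 4.66,\ 4.90,\ 5.14,\ 5.36).
\end{equation}

\begin{table}[htbp]
\centering\small
\begin{tabular}{c|rrrr|r}
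$\delta$&$L^2$&$LK$&$K^2$&$c_2$&plane\\ \hline
1&3&2&0&1&3\\
2&42&39&6&7&9\\
3&690&788&188&69&1017\\
4&12060&15945&4807&648&10242\\
5&217728&321882&113475&3516&652887\\
6&4010328&6483876&2567321&$-65988$&9266661\\
7&74884932&130410072&56593908&$-3424266$&415044594\\
8&1412380980&2620261881&1226112255&$-102485112$&6733151244
\end{tabular}
\medskip
\caption{The coefficients of $(-1)^{\delta-1}\delta\,Q_\delta(S,L)$, and its value on the plane at $d=\lceil\delta/2\rceil+1$.}
\label{KPtable}
\end{table}

\begin{thm} \label{sign}
If $1\le\delta\le2d-2$, then $(-1)^{\delta-1}Q^{d,\delta}>0$.
\end{thm}

\begin{proof}
Let $d_0=\lceil\delta/2\rceil+1$. We must show that $X>0$ for $d\ge d_0$. As a function of $d$, the quadratic $X$ has its minimum at $3g/2$. For $\delta\le8$, the number $g$ is the ratio of the coefficient of $LK$ to that of $L^2$ in Table \ref{KPtable}. In each row $3g/2<d_0$, and the value at $d_0$ is positive.

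Now let $\delta\ge9$. By Proposition \ref{gbound}, $d+2-3\langle h\rangle\ge y$, where $y=d_0+\frac14-\frac34u$. By Jensen's inequality and the first line of (\ref{X}), it suffices to show that
\begin{equation} \label{goal}
y\ge1\qquad\text{and}\qquad y(y-1)>u+1 .
\end{equation}
In checking this we may replace $u$ by an upper bound. For $d_0=6,7,8$, we take the bounds $4.41$, $5$, $5.5$ from (\ref{uvalues}). They give $y=2.9425$, $3.5$, $4.125$, and (\ref{goal}) holds. For $d_0\ge9$, Proposition \ref{ubound} gives $u^2+\frac94u\le9(d_0-1)$, which implies $u\le\frac23d_0+\frac32$. With this bound, $y=\frac12d_0-\frac78$ and
\[
y(y-1)-u-1=\tfrac14d_0^2-\tfrac{49}{24}d_0-\tfrac{55}{64}>0 . \qedhere
\]
\end{proof}

\begin{rem}
For the quadratic polynomials themselves, the range cannot be enlarged to $\delta\le2d-1$, since $Q_3(\PP^2,\SO(2))=-23$. The actual value $Q^{2,3}$ is $9$.
\end{rem}

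\section{From the Plane to Other Surfaces} \label{surfaces}

We need some further estimates for the coefficients in (\ref{X}).

\begin{lem} \label{more}
For all $\delta\ge1$,
\[
\tfrac12(u-1)<\tfrac15(\delta+2),\qquad g\ge\tfrac23,\qquad 0\le8m\le\delta g-\tfrac23 .
\]
Moreover $g<\delta/2$ for $\delta\ge2$, and $g\le3\delta/10$ for $\delta\ge5$.
\end{lem}

\begin{proof}
At $u=(2\delta+9)/5$, the expression $u^2+\frac94u-\frac92\delta$ equals $(4\delta-27)^2/100>0$. So Proposition \ref{ubound} gives the first inequality. The bound $g\le3\delta/10$ then follows from Proposition \ref{gbound} for $\delta\ge11$, from that proposition and (\ref{uvalues}) for $\delta=9,10$, and from Table \ref{KPtable} for $5\le\delta\le8$. Using the first four rows as well, we find $g<\delta/2$ for $\delta\ge2$, and $g\le(\delta+1)/3$ for all $\delta$.

A wheel of depth $0$ has only up branches at its root. The series $r$ of all up branches satisfies $r=p(1-r)$. So the series of wheels of depth $0$ is $\preceq-\log(1-r)=\log(1+p)\preceq\frac16\log z$. Thus they make up at most one sixth of the total weight, and $g\ge\frac23$. Since $h\le(\delta+2)/2$,
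\[
8m\le2(\delta+2)\,\langle\max(h-1,0)\rangle\le(\delta+2)(g-\tfrac23)\le\delta g-\tfrac23 . \qedhere
\]
\end{proof}

\begin{lem} \label{asymp}
As $\delta\to\infty$, we have $u\to\infty$ and $g^2/u\to3\sqrt\pi/\Gamma(3/4)^2=3.54\ldots$. In particular $4m\ge u$ for all large $\delta$.
\end{lem}

\begin{proof}
As a series in $p$, $z$ has positive coefficients and converges beyond $p=1/8$, where $\kappa>1$. Let $p_*\in(0,1/8)$ be the point where $\kappa=1$, and let $t_*$ be the corresponding value of $t$. Apply \cite[Theorem VI.6]{FS} to the equation $p=tz(p)$. It shows that $p(t)$ has radius of convergence $t_*$ and continues to a $\Delta$-domain at $t_*$, where
\[
\xi:=\log(p_*/p)=\lambda\eta^{1/2}+O(\eta),\qquad\eta=1-t/t_*,\quad\lambda>0 .
\]
Elsewhere on $|t|\le t_*$ we have $|p|<p_*$ and $|\kappa|<1$. So $\log z$ and $\log(p'/z)=-\log(1-\kappa)$ also continue to a $\Delta$-domain, and
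\[
\log z=\text{const}-\lambda\eta^{1/2}+O(\eta),\qquad\log(p'/z)=\text{const}-\tfrac12\log\eta+O(\eta^{1/2}).
\]

The series $1-Y$ has nonnegative coefficients by (\ref{Ypos}), contains the terms $10t$ and $8t^2\zeta$, and equals $1$ at $(t,\zeta)=(t_*,1)$. Hence this point is the only zero of $Y$, and so of $\Sigma$, with $|t|\le t_*$ and $|\zeta|=1$. With $D=q\,d/dq=-d/d\xi$, the first expression for $\Sigma$ gives
\[
x\,\Sigma(e^{i\theta})=Dx-\tfrac1{12}\theta^2(D^2x-Dx)+O(\theta^4).
\]
Here $Dx=x(1-\kappa)$ has a simple zero at $\xi=0$. By Weierstrass preparation, near $\xi=\theta=0$ the function $\Sigma$ is a unit times $\theta^2+\omega$, where $\omega=12\xi+O(\xi^2)$. In the $\Delta$-domain, $\omega$ avoids the negative real axis. The integral of $\log(\theta^2+\omega)$ over a small fixed interval about $0$ is $2\pi\sqrt\omega$ plus an analytic function of $\omega$. So by (\ref{szego}), $\SW(2h-1)$ continues to a $\Delta$-domain and equals
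\[
\text{const}-\sqrt{12\lambda}\;\eta^{1/4}+O(\eta^{1/2}).
\]
The transfer theorem \cite[Theorem VI.3]{FS} now gives
\[
t_*^\delta\tau\sim\frac{\lambda}{2\sqrt\pi}\,\delta^{-3/2},\qquad
t_*^\delta\tau u\sim\frac1{2\delta},\qquad
t_*^\delta\tau g\sim\frac{\sqrt{12\lambda}}{4\Gamma(3/4)}\,\delta^{-5/4},
\]
and the two limits follow. Finally $8m\ge g^2-1$ by Jensen's inequality.
\end{proof}

\begin{thm} \label{general}
There is an absolute constant $\delta_0$ with the following property. Let $\delta\ge1$, and let $L$ be a $\delta$-very ample line bundle on a smooth projective surface $S$, other than $\SO(1)$ on $\PP^2$. If $S$ is of general type and $8<\delta<\delta_0$, assume also that $L^2\ge\frac94\sqrt\delta\,\chi(\SO_S)$. Then
\[
(-1)^{\delta-1}Q_\delta(S,L)>0 .
\]
\end{thm}

\begin{proof}
The plane is covered by Theorem \ref{sign}, so assume $S\ne\PP^2$. Then the dual variety of $S$ is a hypersurface of degree $Q_1(S,L)$, so we may also assume $\delta\ge2$. Write $\chi=\chi(\SO_S)$. We use standard facts on the classification of surfaces from \cite{BHPV}.

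A $\delta$-very ample bundle has degree at least $\delta$ on every curve, and at least $\delta+2$ on a smooth curve of positive genus. Since $S\ne\PP^2$, each $K$-negative extremal ray is spanned by a curve $C$ with $KC\ge-2$. By the cone theorem, $A=L+\frac\delta2K$ is nef. In particular $L(L+K)\ge0$, so a smooth member of $|L|$ has positive genus, and $L^2\ge\delta+2$.

\emph{Ruled surfaces.} For any $\mu$ with $0\le\mu\le m$, Lemma \ref{more} gives
\begin{equation} \label{nef}
\begin{split}
\tfrac12L^2+\tfrac12g\,LK+\mu K^2&=\Bigl(\frac12-\frac g\delta+\frac{4\mu}{\delta^2}\Bigr)L^2+\frac{\delta g-8\mu}{\delta^2}\,LA+\frac{4\mu}{\delta^2}A^2\\
&\ge\Bigl(\frac12-\frac g\delta\Bigr)L^2+\frac2{3\delta^2}\,LA ,
\end{split}
\end{equation}
and $\frac12-\frac g\delta>0$. Suppose that $S$ is birationally ruled and $\chi\le0$. Then $K^2\le8\chi$ and $c_2\ge4\chi$. So $2LA=L^2+A^2-\frac14\delta^2K^2\ge2\delta^2|\chi|$, while $e\,c_2\ge-\frac23|\chi|$. Since $u\ge1$, (\ref{X}) and (\ref{nef}) give $X>0$.

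If $S$ is rational, then $\chi=1$ and $c_2>0$. For $\delta\ge5$ we get $X\ge\frac15(\delta+2)-\frac12(u-1)>0$. For $\delta\le4$, use Noether's formula to write the last three terms of (\ref{X}) as $m'K^2+e'c_2$, where $m'=m-\frac{u-1}{24}$ and $e'=e-\frac{u-1}{24}$. Table \ref{KPtable} shows that $m'$ and $e'$ are positive, and we apply (\ref{nef}) with $\mu=m'$.

\emph{Other surfaces.} Let $S_0$ be the minimal model, and write $K=K_0+\sum E_i$. Here $K_0$ is the pullback of the nef canonical class of $S_0$, and the $E_i$ are the total transforms of the exceptional curves. Each blowup contributes $\frac12g\,LE_i-m+e\ge\frac12g\delta-m\ge0$ to (\ref{X}). Hence
\begin{equation} \label{minimal}
X\ge\tfrac12L^2+\tfrac13LK_0+mK_0^2+e\,c_2(S_0)-\tfrac12(u-1)\chi ,
\end{equation}
and the first four terms are nonnegative. The first term exceeds $u-1$ by Lemma \ref{more}, which settles the case $\chi\le2$. If $\chi>2$ and $S$ is not of general type, then $S$ is elliptic. By the canonical bundle formula, $K_0$ is numerically at least $\chi-2$ times a fiber. So $LK_0\ge(\chi-2)(\delta+2)$, and again $X>0$.

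Finally let $S$ be of general type. If $L^2\ge\frac94\sqrt\delta\,\chi$, then $X>0$, because $u<\frac94\sqrt\delta$ by Proposition \ref{ubound}. In the remaining cases we use Noether's inequality $K_0^2\ge2\chi-6$, which is equivalent to $c_2(S_0)\le5K_0^2+36$.

For $\delta\le8$, the last three terms of (\ref{minimal}) add up to $m'K_0^2+e'c_2(S_0)$. By Table \ref{KPtable} this is nonnegative for $\delta\le5$. For $\delta=6,7,8$ it is at least $(m'+5e')K_0^2+36e'\ge36e'>-2$, while $\frac12L^2\ge4$. For large $\delta$, Lemma \ref{asymp} gives $mK_0^2\ge\frac12u(\chi-3)$. Hence $X\ge\frac12(\delta+2)-\frac32u$, which is positive for all $\delta$ beyond an absolute constant $\delta_0$.
\end{proof}

\begin{rem}
Some hypothesis relating $L$ to $\delta$ is necessary. On a K3 surface, $X=\frac12L^2+24e-(u-1)$, and by Lemma \ref{asymp} this is negative for fixed $L$ and large $\delta$.
\end{rem}

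\begin{thebibliography}{BHPV}

\bibitem[AB]{AB} F.~Ardila and F.~Block, \emph{Universal polynomials for Severi degrees of toric surfaces}, Adv. Math. \textbf{237} (2013), 165--193.

\bibitem[BS]{BS} R.~Bacher and G.~Schaeffer, \emph{On generating series of coloured planar trees}, S\'em. Lothar. Combin. \textbf{55} (2006), B55e.

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BD]{BD} F.~Bastianelli and T.~Dedieu, \emph{The G\"ottsche conjecture and the G\"ottsche--Yau--Zaslow formula}, arXiv:2611.20847.

\bibitem[BCK]{BCK} F.~Block, S.~J.~Colley and G.~Kennedy, \emph{Computing Severi degrees with long-edge graphs}, Bull. Braz. Math. Soc. \textbf{45} (2014), 625--647; arXiv:1303.5308.

\bibitem[BM]{BM} E.~Brugall\'e and G.~Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of the G\"okova Geometry--Topology Conference 2008, 64--90.

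\bibitem[FS]{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.

\bibitem[FM]{FM} S.~Fomin and G.~Mikhalkin, \emph{Labeled floor diagrams for plane curves}, J. Eur. Math. Soc. \textbf{12} (2010), 1453--1496.

\bibitem[Goo]{Good} I.~J.~Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 367--380.

\bibitem[G]{G} L.~G\"ottsche, \emph{A conjectural generating function for numbers of curves on surfaces}, Comm. Math. Phys. \textbf{196} (1998), 523--533.

\bibitem[GK]{GK} L.~G\"ottsche and B.~Kikwai, \emph{Refined node polynomials via long edge graphs}, arXiv:1511.02726.

\bibitem[KP]{KP} S.~Kleiman and R.~Piene, \emph{Enumerating singular curves on surfaces}, Algebraic geometry: Hirzebruch 70, Contemp. Math. \textbf{241} (1999), 209--238.

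\bibitem[KS]{KS} S.~Kleiman and V.~Shende, \emph{On the G\"ottsche threshold}, with an appendix by I.~Tyomkin, Clay Math. Proc. \textbf{18} (2013), 429--449; arXiv:1204.6254.

\bibitem[KST]{KST} M.~Kool, V.~Shende and R.~P.~Thomas, \emph{A short proof of the G\"ottsche conjecture}, Geom. Topol. \textbf{15} (2011), 397--406.

\bibitem[Liu]{Liu} F.~Liu, \emph{A combinatorial analysis of Severi degrees}, Adv. Math. \textbf{298} (2016), 1--50; arXiv:1304.1256.

\bibitem[LO]{LO} F.~Liu and B.~Osserman, \emph{Severi degrees on toric surfaces}, J. Reine Angew. Math. \textbf{739} (2018), 121--158; arXiv:1401.7023.

\bibitem[Lod]{Lo} J.-L.~Loday, \emph{Inversion of integral series enumerating planar trees}, S\'em. Lothar. Combin. \textbf{53} (2005), B53d.

\bibitem[Qv1]{Qv1} N.~Qviller, \emph{The Di Francesco--Itzykson--G\"ottsche conjectures for node polynomials of $\PP^2$}, arXiv:1010.2377.

\bibitem[Qv2]{Qv2} N.~Qviller, \emph{Structure of node polynomials for curves on surfaces}, arXiv:1102.2092.

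\bibitem[Tz]{Tz} Y.-J.~Tzeng, \emph{A proof of the G\"ottsche--Yau--Zaslow formula}, J. Differential Geom. \textbf{90} (2012), 439--472.

\end{thebibliography}

\end{document}
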